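\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hs}{(\mathcal{S}^+)^{d-1}}
\newcommand{\area}[1]{|#1|_{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\large\bf Surface area from inside data: a short proof and a linear rate}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S\subset\R^d$ be a compact set satisfying the inside and outside
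$\alpha$-rolling conditions, and let $\X\subset S$ be within Hausdorff distance
$\eps$ of $S$. Aaron, Cholaquidis and Fraiman combined Crofton's formula with the
Devroye--Wise estimator to estimate the surface area of $\partial S$ from $\X$.
Under a further regularity hypothesis they proved that the error is
$\mathcal O(\sqrt\eps)$. We show in less than a page that the ratio of their
estimator to the true area lies between $(1-4\eps/\alpha)^{d-1}$ and
$(1+\eps/\alpha)^{d-1}$. This implies their theorem, removes the further
hypothesis, and improves the rate to $\mathcal O(\eps)$, which is the exact order.
The proof uses the intermediate value theorem, one rolling ball and an
elementary integral over the sphere. We also give short proofs of their two
companion theorems, on a truncated estimator and on the $\alpha$-convex hull.
\end{abstract}

\section{Introduction}

\subsection{On surface area estimation}

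Methods for estimating the area of a boundary depend on the sampling model. For
labelled points on both sides of the boundary, \cite{CFR} works with the Minkowski
content and \cite{JY} with the Delaunay triangulation. For points inside the set
only, the planar problem was studied through the convex hull in \cite{BH}, the
$\alpha$-convex hull in \cite{CFP} and the $\alpha$-shape in \cite{AR}.

Aaron, Cholaquidis and Fraiman \cite{ACF} treat inside data in every dimension.
Their estimator $\hat I_{d-1}$ guesses, from two unions of balls centred at the
data, how often a line crosses $\partial S$, and inserts the guess in Crofton's
formula. With notation recalled below, their main theorem is the following.

\begin{quote}
{\bf (A)} \emph{Suppose that $S$ satisfies the inside and outside $\alpha$-rolling
conditions and is $(C,\eps_0)$-regular. If $\X_n\subset S$ are finite sets with
$d_H(\X_n,S)\le\eps_n\to0$, then for large $n$}
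\[
\big|\hat I_{d-1}(\X_n,\eps_n)-\area{\partial S}\big|
\le\frac{4C\diam(S)}{3\beta(d)\sqrt\alpha}\,\sqrt{\eps_n}.
\]
\end{quote}
They prove two companion results. The first, which we call (B), says that if no
line meets $\partial S$ more than $N_S$ times, then truncating the guess at
$N_0\ge N_S$ reduces the error to $4C(N_0+N_S)\eps_n/\beta(d)$. The second, (C),
says that the boundary of the $\alpha'$-convex hull of the data projects
bijectively onto $\partial S$, and that the two areas differ by a quantity of the
order of the Hausdorff distance between the two boundaries.

The proof of (A) in \cite{ACF} takes five lemmas and a corollary. It shows that
the guess is exact on lines far from tangency. On the remaining lines it bounds
the true and the guessed counts separately, and it uses $(C,\eps_0)$-regularity
to control the measure of those lines. We know of no other proof of (A).

The closest later work is that of Cohen-Steiner and Commaret \cite{CC}. They obtain
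a linear rate for a different estimator, for all intrinsic volumes, for sets of
positive reach and for noisy data. Their proof rests on the principal kinematic
formula and a stability theorem for image persistence. They quote the square root
as the rate known for $\hat I_{d-1}$ in the general case. Persistence had earlier
been combined with Crofton's formula in \cite{CE,EP}.

\subsection{Roadmap}

We do not separate good lines from bad ones, and we never need the guess to be
exact. Instead we bound it, on \emph{every} line, between two counts whose
integrals are easy to find. The upper count is the number of intersections with a
parallel surface of $\partial S$. The lower count is the number of sufficiently
steep intersections with $\partial S$ itself. The upper bound is an elementary
case of the sandwich argument of homology inference \cite{CL,CEH}, which is also
used in \cite{CC}. No homology is needed here.

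Section \ref{back} collects the classical facts that we use. Section \ref{dw}
states the main result, Theorem \ref{main}, deduces (A), and states a sharper form
of (B). Section \ref{hull} deals with (C), and Section \ref{rates} discusses the
rates. Proofs are in Section \ref{app}. The whole proof of Theorem \ref{main} is
Subsection \ref{pfmain}; the later subsections are not needed for (A). No result
of \cite{ACF} is used.

\section{Background}\label{back}

\subsection{Notation}

Throughout, $d\ge2$. We keep the notation of \cite{ACF}. Closed and open balls are
$\B(x,r)$ and $\mathring\B(x,r)$, and $\omega_d$ is the volume of the unit ball. We
write $B(A,r)=\{z:\dist(z,A)\le r\}$, $d_H$ for the Hausdorff distance, and
$\area{\cdot}$ for the $(d-1)$-dimensional Hausdorff measure. Integrals in $dy$ and
$dp$ are taken with respect to this measure, and $d\theta$ is the uniform
probability on the half-sphere $\hs$.

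For $\theta\in\hs$, let $\pi_{\theta^\perp}$ be the orthogonal projection onto
$\theta^\perp$. For $y\in\theta^\perp$ put $r_{\theta,y}=y+\R\theta$, and for
$A\subset\R^d$ put $n_A(\theta,y)=\#(A\cap r_{\theta,y})$.

\subsection{Crofton's formula}

Let $\beta(d)=\Gamma(d/2)/\big(\sqrt\pi\,\Gamma((d+1)/2)\big)$. If $M\subset\R^d$
is a Lipschitz image of a compact $\mathcal C^1$ hypersurface, Crofton's formula
\cite[3.2.26]{F69} reads
\begin{equation}\label{crofton}
\area M=\frac1{\beta(d)}\int_{\hs}\int_{\theta^\perp}n_M(\theta,y)\,dy\,d\theta .
\end{equation}
We also use the version for a single direction. If $A$ is a Borel subset of a
compact $\mathcal C^1$ hypersurface with unit normal $\eta$, the area formula
\cite[3.2.20]{F69} applied to $\pi_{\theta^\perp}$ gives
\begin{equation}\label{proj}
\int_{\theta^\perp}n_A(\theta,y)\,dy=\int_A|\langle\eta_p,\theta\rangle|\,dp .
\end{equation}
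Finally, an $L$-Lipschitz map multiplies $\area\cdot$ by at most $L^{d-1}$.

\subsection{Shape restrictions}

\begin{definition}\label{roll}
A non-empty compact set $S\subset\R^d$ satisfies the \emph{$\alpha$-rolling
conditions} if for every $p\in\partial S$ there is a unit vector $\eta_p$ with
\[
\B(p-\alpha\eta_p,\alpha)\subset S
\qquad\text{and}\qquad
\mathring\B(p+\alpha\eta_p,\alpha)\cap S=\emptyset .
\]
\end{definition}

In \cite{ACF}, $S$ is the closure of its interior, and the rolling conditions ask
for two closed balls of radius $\alpha$, one on each side, that meet $\partial S$
only at $p$. Such balls are tangent at $p$, so Definition \ref{roll} holds. It also
holds under the hypothesis of (C), that $\partial S$ is a $\mathcal C^2$
hypersurface of reach $\alpha$, because the open balls of radius $\alpha$ tangent
to $\partial S$ then miss $\partial S$ \cite[Theorem 4.8]{F59}.

It is classical that $\partial S$ is a $\mathcal C^1$ hypersurface with outer
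normal $\eta$ (see \cite{W,LP}), and that
\begin{equation}\label{lip}
\|\eta_p-\eta_q\|\le\|p-q\|/\alpha\qquad(p,q\in\partial S).
\end{equation}
Here is the proof of \eqref{lip} from \cite{LP}. The inner ball at either point
misses the open outer ball at the other, so
$\|p-q\pm\alpha(\eta_p+\eta_q)\|\ge2\alpha$. Squaring and adding gives
$\|p-q\|^2\ge\alpha^2(4-\|\eta_p+\eta_q\|^2)=\alpha^2\|\eta_p-\eta_q\|^2$.

If $p$ is a point of $\partial S$ nearest to $z$ and $t=\|z-p\|$, then
\begin{equation}\label{normal}
z=p+t\eta_p\ \text{ when }z\notin S,\qquad z=p-t\eta_p\ \text{ when }z\in S .
\end{equation}
Indeed, $\mathring\B(z,t)$ misses the rolling ball on the other side of
$\partial S$, so the two balls are tangent at $p$. When $t<\alpha$ the point $p$ is
unique, since $\B(z,t)\setminus\{p\}$ lies in an open rolling ball. We then write
$p=\pi_{\partial S}(z)$.

The next definition, from \cite{ACF}, is needed only to recover the constant in (B).

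\begin{definition}
Let $E_\theta=\{p\in\partial S:\langle\eta_p,\theta\rangle=0\}$,
$F_\theta=\pi_{\theta^\perp}(E_\theta)$ and
$\varphi_\theta(t)=\area{\theta^\perp\cap B(F_\theta,t)}$. The set $S$ is
\emph{$(C,\eps_0)$-regular} if every $\varphi_\theta$ is differentiable on
$(0,\eps_0)$ with $\varphi_\theta'\le C$.
\end{definition}

\section{The estimator based on the Devroye--Wise estimator}\label{dw}

\subsection{Definition of the estimator}

Let $\X\subset S$ be non-empty and compact, for instance a finite sample or the
trajectory of a continuous process over a compact time interval. The
Devroye--Wise estimator of $S$ is $\hat S_\eps=B(\X,\eps)$, see \cite{DW}. The
procedure of \cite{ACF} takes the components of $r_{\theta,y}\cap\hat S_\eps$, glues
together those that lie in the same component of $r_{\theta,y}\cap\hat S_{4\eps}$,
and doubles the number of resulting pieces. This amounts to the following.

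\begin{definition}
A \emph{block} of the line $r_{\theta,y}$ is a connected component of
$r_{\theta,y}\cap\hat S_{4\eps}$ that meets $\hat S_\eps$. Let $\hat n(\theta,y)$ be
twice the number of blocks, and put
\[
\hat I_{d-1}(\X,\eps)=\frac1{\beta(d)}\int_{\hs}\int_{\theta^\perp}
\hat n(\theta,y)\,dy\,d\theta .
\]
The truncated estimator $\hat I^{N_0}_{d-1}(\X,\eps)$ is defined in the same way,
with $\min(\hat n,N_0)$ in place of $\hat n$.
\end{definition}

The integrand is Borel. Indeed, $\hat n\ge2k$ means that the line carries $2k-1$
ordered points lying alternately in $\hat S_\eps$ and outside $\hat S_{4\eps}$, so
$\{\hat n\ge 2k\}$ is the projection of a $\sigma$-compact set.

\subsection{Main results}

\begin{theorem}\label{main}
Let $S$ satisfy the $\alpha$-rolling conditions, and let $\X\subset S$ with
$d_H(\X,S)\le\eps$, where $0<\eps<\alpha/4$. Then
\begin{equation}\label{maineq}
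\Big(1-\frac{4\eps}\alpha\Big)^{d-1}\area{\partial S}
\ \le\ \hat I_{d-1}(\X,\eps)\ \le\
\Big(1+\frac\eps\alpha\Big)^{d-1}\area{\partial S}.
\end{equation}
The same bounds hold for $\hat I^{N_0}_{d-1}(\X,\eps)$ if $n_{\partial S}\le N_0$
for almost every line.
\end{theorem}

The upper bound holds because every block crosses a parallel surface of
$\partial S$ twice. The lower bound holds because a line that leaves $S$ steeply
goes deep into the outer rolling ball, and this ends the block.

\begin{corollary}\label{corA}
Under the hypotheses of Theorem \ref{main}, if $\eps\le\alpha/(4d)$ then
\[
\big|\hat I_{d-1}(\X,\eps)-\area{\partial S}\big|
\le\frac{4(d-1)\area{\partial S}}{\alpha}\,\eps .
\]
In particular {\rm(A)} holds, with its stated constant.
\end{corollary}

Indeed, for $0\le u\le1/(4d)$ we have $(1-4u)^{d-1}\ge1-4(d-1)u$ and
$(1+u)^{d-1}\le1+e^{1/4}(d-1)u$. A bound that is linear in $\eps_n$ is eventually
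smaller than any positive multiple of $\sqrt{\eps_n}$, which gives (A).

For random samples we obtain the rate that in \cite{ACF} requires regularity,
boundedly many intersections and truncation.

\begin{corollary}\label{iid}
Let $S$ satisfy the $\alpha$-rolling conditions. Let $\X_n$ consist of the first
$n$ terms of an iid sequence in $S$ whose density is at least $c>0$ on $S$. Put
$\eps_n=C'(\ln n/n)^{1/d}$ with $C'>(6/(c\,\omega_d))^{1/d}$. Then, almost surely,
\[
\hat I_{d-1}(\X_n,\eps_n)=\area{\partial S}+\mathcal O\big((\ln n/n)^{1/d}\big).
\]
\end{corollary}

Theorem \ref{main} already gives the rate in (B). The constant in (B) is expressed
in other quantities, and the next theorem recovers it, with $N_0$ in place of
$N_0+N_S$.

\begin{theorem}\label{trunc}
Under the hypotheses of Theorem \ref{main}, suppose also that $S$ is
$(C,\eps_0)$-regular, that $4\eps<\eps_0$, and that $n_{\partial S}\le N_0$ for
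almost every line. Then
\[
\big|\hat I^{N_0}_{d-1}(\X,\eps)-\area{\partial S}\big|\le 4CN_0\,\eps/\beta(d).
\]
\end{theorem}

\section{The estimator based on the $\alpha$-convex hull}\label{hull}

The $\alpha'$-convex hull $C_{\alpha'}(\X)$ is the complement of the union of all
open balls of radius $\alpha'$ that miss $\X$.

\begin{theorem}\label{hullthm}
Let $S$ satisfy the $\alpha$-rolling conditions, let $0<\alpha'\le\alpha$, and put
$\kappa=1/\alpha+1/\alpha'$. Let $\X\subset S$ with $d_H(\X,S)\le\alpha/2$, and let
$H=C_{\alpha'}(\X)$. Suppose that $\partial H\subset B(\partial S,\eps)$, where
$0<\eps\le1/(4\kappa)$. Then $\pi_{\partial S}:\partial H\to\partial S$ is a
homeomorphism, and
\[
\Big(1-\frac\eps\alpha\Big)^{d-1}\le\frac{\area{\partial H}}{\area{\partial S}}
\le\Big(\frac{1+\eps/\alpha}{\sqrt{1-2\kappa\eps}}\Big)^{d-1}.
\]
\end{theorem}

The hypotheses of (C) include $d_H(\X,S)<1/(2\kappa)$ and
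$d_H(\partial H,\partial S)\le\eps\le1/(16\kappa)$, so they imply ours. As
$\eps\to0$, the theorem gives
\[
\big|\area{\partial H}-\area{\partial S}\big|
\le(d-1)\Big(\frac1\alpha+\kappa\Big)\area{\partial S}\;\eps\,(1+o(1)).
\]
The corresponding coefficient in \cite{ACF} is $\frac32\alpha+32\kappa$, which is
larger than $1/\alpha+\kappa$. The factor $\area{\partial S}$ is missing from the
statement of (C) in the arXiv text of \cite{ACF}, although it appears at the end of
the proof there. It cannot be dropped, see Remark \ref{factor}.

\section{Discussion of the rates}\label{rates}

The upper bound in \eqref{maineq} is attained. If $\X=S=\B(0,\alpha)$, then
$\hat n=2$ on the lines that meet $\B(0,\alpha+\eps)$ and $\hat n=0$ on the others.
Fine finite subsets of this ball come arbitrarily close to equality, since
$\hat S_\eps\supset B(S,\eps-d_H(\X,S))$. So the error of $\hat I_{d-1}$ can be of
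exact order $\eps$. We make no claim about minimax rates for random samples.

The square root in (A) comes from allowing about $\eps^{-1/2}$ crossings on each
line in a set of measure about $\eps$. Our proof discards crossings rather than
lines, namely those at an angle $\mathcal O(\sqrt\eps)$ to the tangent plane. These
arise from a proportion $\mathcal O(\sqrt\eps)$ of the directions, and
\eqref{proj} gives each of them a weight $\mathcal O(\sqrt\eps)$. The total loss is
therefore $\mathcal O(\eps)$, however the boundary oscillates.

\section{Appendix}\label{app}

Since $\X\subset S$, the condition $d_H(\X,S)\le\eps$ gives
\begin{equation}\label{sand}
\dist(z,S)\le\dist(z,\X)\le\dist(z,S)+\eps\qquad(z\in\R^d).
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

\emph{Upper bound.} Fix $t\in(\eps,3\eps)$ and let
$M_t=\{p+t\eta_p:p\in\partial S\}$. A block is a compact segment whose endpoints
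are at distance $4\eps$ from $\X$, and it contains a point within $\eps$ of $\X$.
By \eqref{sand}, $\dist(\cdot,S)$ is at least $3\eps$ at both endpoints and at most
$\eps$ at that point. So it takes the value $t$ at two distinct points of the
block, and these lie in $M_t$ by \eqref{normal}. Hence
\[
\hat n(\theta,y)\le n_{M_t}(\theta,y)\qquad\text{for every line.}
\]
By \eqref{lip}, the map $p\mapsto p+t\eta_p$ is $(1+t/\alpha)$-Lipschitz. Crofton's
formula now gives
$\hat I_{d-1}(\X,\eps)\le\area{M_t}\le(1+t/\alpha)^{d-1}\area{\partial S}$. Let
$t\downarrow\eps$.

\medskip\noindent
\emph{Lower bound.} Put $\rho=1-4\eps/\alpha$ and
\[
G_\theta=\{p\in\partial S:\|\pi_{\theta^\perp}(\eta_p)\|<\rho\}.
\]
Let $p\in G_\theta\cap r_{\theta,y}$. Since $S\subset\hat S_\eps$, the point $p$
lies in a block $J$. Let $z$ be the point of $r_{\theta,y}$ nearest to the centre
$o=p+\alpha\eta_p$ of the outer rolling ball. Then
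\[
\|z-o\|=\alpha\|\pi_{\theta^\perp}(\eta_p)\|<\alpha-4\eps .
\]
Thus $\dist(z,S)>4\eps$, and so $z\notin J$. The segment $(p,z]$ lies in
$\mathring\B(o,\alpha)$, so it misses $S$. It follows that $p$ is the first or the
last point of $J\cap S$ along the line. Each block therefore contains at most two
points of $G_\theta$, and
\begin{equation}\label{low}
n_{G_\theta}(\theta,y)\le\hat n(\theta,y)\qquad\text{for every line.}
\end{equation}
For fixed $p$, the angle $\phi\in[0,\pi/2]$ between $\R\theta$ and $\R\eta_p$ has
density $(d-1)\beta(d)\sin^{d-2}\phi$ under $d\theta$. Also
$|\langle\eta_p,\theta\rangle|=\cos\phi$, and $p\in G_\theta$ exactly when
$\sin\phi<\rho$. By \eqref{low}, \eqref{proj} and Fubini's theorem,
\begin{align*}
\hat I_{d-1}(\X,\eps)
&\ge\frac1{\beta(d)}\int_{\hs}\int_{G_\theta}
|\langle\eta_p,\theta\rangle|\,dp\,d\theta\\
&=\area{\partial S}\int_0^{\arcsin\rho}(d-1)\sin^{d-2}\phi\,\cos\phi\,d\phi
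=\rho^{d-1}\area{\partial S}.
\end{align*}

Finally, if $n_{\partial S}\le N_0$, then
$n_{G_\theta}\le\min(\hat n,N_0)\le n_{M_t}$. So both bounds also hold for the
truncated estimator.\qed

\subsection{Proof of Corollary \ref{iid}}

By Corollary \ref{corA} it is enough to show that, almost surely,
$d_H(\X_n,S)\le\eps_n$ for large $n$. This is a standard covering argument
(compare \cite{CR}). By \eqref{normal}, every point of $S$ lies in a closed ball of
radius $\alpha$ contained in $S$. So $S\cap\B(x,h)$ has volume at least
$(\frac12-o(1))\omega_dh^d$ as $h\to0$, uniformly in $x\in S$.

Fix $\lambda\in(0,1)$ with $\lambda^d>2/3$, and cover $S$ by $\mathcal O(n)$ balls
of radius $(1-\lambda)\eps_n$ centred in $S$. For large $n$, each concentric ball
of radius $\lambda\eps_n$ has probability at least
$c\,\omega_d\eps_n^d/3=\gamma\ln n/n$, where $\gamma>2$. The probability that one of
these balls misses $\X_n$ is $\mathcal O(n^{1-\gamma})$, and the Borel--Cantelli
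lemma applies.\qed

\subsection{Proof of Theorem \ref{trunc}}

Here we do follow the plan of \cite{ACF}, where it is shown that the count is exact
on lines far from tangency. We obtain this from Rolle's theorem.

\begin{lemma}\label{exact}
Under the hypotheses of Theorem \ref{main}, if $\dist(y,F_\theta)>4\eps$ then
$\hat n(\theta,y)=n_{\partial S}(\theta,y)$.
\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,S)-\dist(\cdot,S^c)$ be the signed distance. If
$0\le\delta(z)\le4\eps$ and $p=\pi_{\partial S}(z)$, the two rolling balls at $p$
give
\[
\alpha-\|w-p-\alpha\eta_p\|\le\delta(w)\le\|w-p+\alpha\eta_p\|-\alpha
\qquad(w\in\R^d).
\]
At $w=z$ the two bounds agree and both have gradient $\eta_p$. So $\delta$ is
differentiable at $z$ with gradient $\eta_p$. If moreover $z\in r_{\theta,y}$, then
$\|y-\pi_{\theta^\perp}(p)\|\le4\eps$, so $p\notin E_\theta$. Thus the restriction
$f$ of $\delta$ to the line has a non-zero derivative wherever $0\le f\le4\eps$.

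Let $K=[a,b]$ be a component of $\{f\le4\eps\}$. Then $f(a)=f(b)=4\eps$, and $a<b$
because $f'(a)\ne0$. No interior extremum of $f$ on $K$ can have a non-negative
value. So $f$ has a negative minimum on $K$, and it is negative between its first
zero $a'$ and its last zero $b'$ in $K$. By Rolle's theorem it is strictly monotone
on $[a,a']$ and on $[b',b]$. Hence $K$ contains exactly two points of $\partial S$,
and $K'=K\cap\{f\le\eps\}$ is an interval.

By \eqref{sand}, $K'$ lies in $\hat S_{4\eps}$ and meets $\hat S_\eps$, so it lies
in a block. Conversely, by \eqref{sand} every block lies in some $K$ and meets the
corresponding $K'$. So the blocks are in bijection with the components $K$.
\end{proof}

The compact set $F_\theta$ has $\area{F_\theta}=0$, by \eqref{proj} with
$A=E_\theta$. So $\varphi_\theta(0^+)=0$, and the mean value theorem gives
$\varphi_\theta(4\eps)\le4C\eps$. The functions $\min(\hat n,N_0)$ and
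$n_{\partial S}$ take values in $[0,N_0]$ almost everywhere. By Lemma \ref{exact}
they agree almost everywhere on $\{\dist(y,F_\theta)>4\eps\}$. Integrating their
difference and using \eqref{crofton} proves the theorem.\qed

\subsection{Proof of Theorem \ref{hullthm}}

The comparison of two balls in Step 2 is taken from \cite{ACF}. Step 3 replaces the
decomposition of $\partial H$ into spherical pieces and the Jacobian computation
used there. Note that $\eps\le\alpha/8$ and $\eps\le\alpha'/4$, and put
$s=\sqrt{2\kappa\eps}\le1/\sqrt2$.

\medskip\noindent
\emph{Step 1: surjectivity.} A point $z\notin S$ lies in an open ball of radius
$\alpha'$ that misses $S$. Its centre can be taken to be $z$ if
$\dist(z,S)\ge\alpha'$, and $p+\alpha'\eta_p$ with $p=\pi_{\partial S}(z)$
otherwise. So $\X\subset H\subset S$.

For $p\in\partial S$, let $D_p=\mathring\B(p-\alpha\eta_p,\alpha-\eps)$. This ball
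misses $B(\partial S,\eps)$, hence $\partial H$. It meets $\X$, because
$d_H(\X,S)<\alpha-\eps$. Therefore $D_p\subset H$. As $p$ is not interior to $H$,
the segment from the centre of $D_p$ to $p$ contains a point of $\partial H$, and
that point projects to $p$.

\medskip\noindent
\emph{Step 2: an outer ball for $H$.} Let $x\in\partial H$, and write
$x=p-t\eta_p$ with $p=\pi_{\partial S}(x)$ and $0\le t\le\eps$. The point $x\in H$
is a limit of points lying in open balls of radius $\alpha'$ that miss $\X$.
Passing to a limit of the centres, we find a unit vector $u$ with
$\mathring\B(x+\alpha'u,\alpha')\cap H=\emptyset$. This ball misses $D_p$, so
\[
(\alpha+\alpha'-\eps)^2\le\|(\alpha-t)\eta_p+\alpha'u\|^2
=(\alpha+\alpha'-t)^2-\alpha'(\alpha-t)\|u-\eta_p\|^2 .
\]
Consequently
\[
\|u-\eta_p\|^2\le\frac{2(\alpha+\alpha')(\eps-t)}{\alpha'(\alpha-t)}
\le2\kappa\eps=s^2 .
\]

\noindent
\emph{Step 3: the inverse is Lipschitz.} Let $x'\in\partial H$ be another point,
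with associated $p',t',u'$, and put $v=x'-x\ne0$. Neither point lies in the outer
ball of the other, so both $\langle v,u\rangle$ and $-\langle v,u'\rangle$ are at
most $\|v\|^2/(2\alpha')$. By Step 2 and \eqref{lip},
\begin{equation}\label{slope}
\frac{|\langle v,\eta_p\rangle|}{\|v\|}
\le s+\frac{\|v\|}{2\alpha'}+\frac{\|p-p'\|}\alpha .
\end{equation}
If $p=p'$, then $v$ is parallel to $\eta_p$ and $\|v\|\le\eps$, so \eqref{slope}
gives $1\le1/\sqrt2+1/8$, which is false. So $\pi_{\partial S}$ is injective on
$\partial H$.

Since $\partial S$ has reach at least $\alpha$, the map $\pi_{\partial S}$ is
$\alpha/(\alpha-\eps)$-Lipschitz on $B(\partial S,\eps)$
\cite[Theorem 4.8(8)]{F59}. It is thus a homeomorphism from the compact set
$\partial H$ onto $\partial S$, and the lower bound on $\area{\partial H}$ follows.

For the upper bound, write
\[
v=(p'-p)-t'(\eta_{p'}-\eta_p)-(t'-t)\eta_p .
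\]
By \eqref{lip}, the component of $v$ orthogonal to $\eta_p$ has length at most
$(1+\eps/\alpha)\|p-p'\|$. The inverse map is uniformly continuous, so the
right-hand side of \eqref{slope} tends to $s$ uniformly as $\|p-p'\|\to0$. Hence,
for every $L>(1+\eps/\alpha)/\sqrt{1-s^2}$, the inverse is $L$-Lipschitz on all
subsets of $\partial S$ of small enough diameter. This gives
$\area{\partial H}\le L^{d-1}\area{\partial S}$, and the upper bound follows.\qed

\begin{remark}\label{factor}
The factor $\area{\partial S}$ in the error bound cannot be omitted. Take
$S=\B(0,1)$, $\alpha'=1/2$ and $S'=\B(0,1-\eps/2)$ with $\eps$ small. Let
$\X\subset S'$ be finite with $d_H(\X,S')\le\eps^2$. For $x\in\partial H$, $u$ as in
Step 2 and $\eps^2<h<\alpha'$, the point $x+hu$ is at distance at least $h$ from
$\X$, so it lies outside $S'$. Thus $\partial H\subset B(\partial S',\eps^2)$.
Theorem \ref{hullthm} applied to $S'$ gives $d_H(\partial H,\partial S)\le\eps$ and
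$\area{\partial H}=\area{\partial S'}+\mathcal O(\eps^2)$. So the error for $S$ is of
exact order $\eps$. Taking $m$ distant copies of this configuration multiplies the
error by $m$ and leaves $\alpha$, $\alpha'$ and $\eps$ unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACF} C. Aaron, A. Cholaquidis and R. Fraiman. Estimation of surface area.
\emph{Electron. J. Stat.} 16(2) (2022), doi:10.1214/22-EJS2031; arXiv:2007.08484.

\bibitem{AR} E. Arias-Castro and A. Rodr\'iguez-Casal. On estimating the perimeter
using the alpha-shape. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017);
arXiv:1507.00065.

\bibitem{BH} H. Br\"aker and T. Hsing. On the area and perimeter of a random convex
hull in a bounded convex set. \emph{Probab. Theory Related Fields} 111 (1998),
517--550.

\bibitem{CL} F. Chazal and A. Lieutier. Weak feature size and persistent homology:
computing homology of solids in $\R^n$ from noisy data samples. \emph{Proc. 21st
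Symposium on Computational Geometry} (2005), 255--262.

\bibitem{CC} D. Cohen-Steiner and A. Commaret. Persistent intrinsic volumes.
arXiv:2407.14469 (2024; version of August 2026).

\bibitem{CE} D. Cohen-Steiner and H. Edelsbrunner. Inequalities for the curvature of
curves and surfaces. \emph{Found. Comput. Math.} 7 (2007), 391--404.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner and J. Harer. Stability of
persistence diagrams. \emph{Discrete Comput. Geom.} 37 (2007), 103--120.

\bibitem{CFP} A. Cuevas, R. Fraiman and B. Pateiro-L\'opez. On statistical
properties of sets fulfilling rolling-type conditions. \emph{Adv. in Appl. Probab.}
44 (2012), 311--329.

\bibitem{CFR} A. Cuevas, R. Fraiman and A. Rodr\'iguez-Casal. A nonparametric
approach to the estimation of lengths and surface areas. \emph{Ann. Statist.} 35
(2007), 1031--1051.

\bibitem{CR} A. Cuevas and A. Rodr\'iguez-Casal. On boundary estimation.
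\emph{Adv. in Appl. Probab.} 36 (2004), 340--354.

\bibitem{DW} L. Devroye and G. L. Wise. Detection of abnormal behavior via
nonparametric estimation of the support. \emph{SIAM J. Appl. Math.} 38 (1980),
480--488.

\bibitem{EP} H. Edelsbrunner and F. Pausinger. Approximation and convergence of the
intrinsic volume. \emph{Adv. Math.} 287 (2016), 674--703.

\bibitem{F59} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93
(1959), 418--491.

\bibitem{F69} H. Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{JY} R. Jim\'enez and J. E. Yukich. Nonparametric estimation of surface
integrals. \emph{Ann. Statist.} 39 (2011), 232--260.

\bibitem{LP} M. Lewicka and Y. Peres. Which domains have two-sided supporting unit
spheres at every boundary point? \emph{Expo. Math.} 38 (2020); arXiv:1810.06747.

\bibitem{W} G. Walther. On a generalization of Blaschke's rolling theorem and the
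smoothing of surfaces. \emph{Math. Methods Appl. Sci.} 22 (1999), 301--316.

\end{thebibliography}

\end{document}
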